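\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\divv}{\operatorname{div}}

\newenvironment{ProofOf}[1]{\par\noindent{\em Proof of #1.}}%
                       {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{On triples of $9$-congruent elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

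\begin{abstract}
  We construct a family of triples of $9$-congruent elliptic curves,
  parametrised by a curve of genus one. We deduce that over
  $\Q(\sqrt{6})$, over $\Q(\sqrt{-5})$, and over each of a positive
  proportion of quadratic fields, there are infinitely many triples of
  pairwise geometrically non-isogenous elliptic curves with the same
  mod~$9$ Galois representation.
\end{abstract}

\maketitle

\section*{Introduction}

An {\em $n$-congruence} between elliptic curves $E$ and $E'$ is an
isomorphism of Galois modules $E[n] \to E'[n]$. It is {\em direct} if
it preserves the Weil pairing, and {\em reverse} if it inverts it. We
call a tuple of $n$-congruent elliptic curves {\em non-trivial} if no
two of its members are isogenous, even over the algebraic closure.
This excludes the congruences between quadratic twists studied
in~\cite{FrTwist}.

Kani and Schanz \cite[Conjecture 5]{KS} predicted that for each
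$n \le 12$ there are infinitely many pairs of non-isogenous
$n$-congruent elliptic curves over $\Q$. Fisher \cite[Theorem 1.5]{F9}
proved this for $n=9$, in both the direct and reverse cases, using his
equations for the twists $X_E^\pm(9)$ of the modular curve $X(9)$.
Infinite families of non-trivial pairs are now known at least for all
$n \le 13$; see \cite{Fmoduli}, \cite{F13}, \cite{Fr12} and the
references in \cite[Table 1]{Fr12}.

Much less is known about tuples of more than two curves. For $n = 7$,
Halberstadt and Kraus \cite{HK} found infinitely many sextuples of
pairwise non-isogenous congruent curves over $\Q$. For $n = 9$, Fisher
\cite[Section 6.1]{F9} found four individual triples over $\Q$, three
of them directly congruent. To our knowledge, no infinite family of
non-trivial triples has been given over a fixed number field for any
$n \ge 9$.

In this paper we pass from pairs to triples in the case $n=9$. We
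obtain infinitely many non-trivial triples over every number field
where a certain elliptic curve of conductor $30$ has positive rank.
There are such fields of every degree greater than one. The field $\Q$
is not among them, and we leave open whether there are infinitely many
non-trivial triples over $\Q$. Over $\Q$ we prove only a smaller
refinement of Fisher's theorem: the infinitely many pairs may be taken
to have rational points of order $3$.

Throughout, $K$ is a field of characteristic $0$ with algebraic
closure $\Kbar$. All the calculations can be checked by hand.

\section{Statement of results}
\label{sec:statres}

Let $A/\Q$ be the elliptic curve
\[ A : \quad y^2 = x^3 - 11 x^2 + 64 x. \]

\begin{Theorem}
\label{thm:main}
Let $K$ be a number field for which $A(K)$ is infinite. Then there are
infinitely many non-trivial triples of directly $9$-congruent elliptic
curves over $K$. They may be chosen so that no $j$-invariant is
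repeated, and so that each curve has a $K$-rational point of order $3$.
\end{Theorem}

\begin{Corollary}
\label{cor:fields}
The conclusion of Theorem~\ref{thm:main} holds
\begin{enumerate}
\item for $K = \Q(\sqrt{6})$ and $K = \Q(\sqrt{-5})$,
\item for a positive proportion of quadratic fields, ordered by
  absolute discriminant,
\item for infinitely many number fields of each degree $m \ge 2$.
\end{enumerate}
\end{Corollary}

The curve $A$ is $30a1$ in Cremona's tables \cite{Cr}, and
$A(\Q) \cong \Z/6\Z$. This is why the theorem says nothing when $K=\Q$.

The triples are given by the following formulae. For $t,d \in K$ we put
\[ E(t,d) : \quad y^2 + 3 t x y + (t^3 - d) y = x^3. \]
The discriminant is $27 d (t^3-d)^3$. When this is non-zero, $E(t,d)$
is an elliptic curve on which $(0,0)$ has order $3$, and its
$j$-invariant is
\begin{equation}
\label{eqn:j}
j = \frac{27 Z (Z+8)^3}{(Z-1)^3} \qquad \text{where } Z = t^3/d.
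\end{equation}
For $e \in \{-1,0,1\}$ we define
\[ g_e(r,s) = 3 r^2 s + 2 r - s + e (1 + 6 r s - 3 r^2) \]
and
\begin{equation}
\label{eqn:td}
d = \frac{s^3 - s}{r^3 - r}, \qquad t_e = \frac{g_e(s,r)}{g_e(r,s)}.
\end{equation}
Let $C \subset \PP^1 \times \PP^1$ be the curve with affine equation
$F(r,s) = 0$, where
\[ F(r,s) = 3 r^2 s^2 - 3 r^2 + 8 r s + 5 s^2 + 3, \]
and let $O \in C(\Q)$ be the point $(r,s) = (\infty,1)$.

\begin{Theorem}
\label{thm:family}
The pair $(C,O)$ is an elliptic curve, isomorphic to $A$ over $\Q$.
\begin{enumerate}
\item For all but finitely many points $(r,s)$ in the subgroup $3C(K)$,
  the curves
  \[ E(t_{-1},d), \qquad E(t_0,d), \qquad E(t_1,d) \]
  are directly $9$-congruent elliptic curves over $K$.
\item Their $j$-invariants are non-constant functions on $C$.
\item If $K$ is a number field, then for all but finitely many of these
  points the triple is non-trivial.
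\end{enumerate}
\end{Theorem}

Theorem~\ref{thm:main} follows at once, since $3C(K)$ is infinite
whenever $A(K)$ is, and a non-constant function takes each value only
finitely often.

Our result over $\Q$ is as follows. It implies \cite[Theorem 1.5]{F9},
with all the curves having a rational point of order $3$.

\begin{Theorem}
\label{thm:pairs}
The following hold for all but finitely many $a \in \Q$.
\begin{enumerate}
\item If $d = 2a^3+1$ then $E(a,d)$ and $E(-3a^4-2a,d)$ are a
  non-trivial pair of directly $9$-congruent elliptic curves.
\item If $d = (3a^3-1)/(81a^3-3)$ then $E(-9ad,d)$ and $E(-9a^2,1/d)$
  are a non-trivial pair of reverse $9$-congruent elliptic curves.
\end{enumerate}
All four $j$-invariants are non-constant functions of $a$.
\end{Theorem}

\section{Congruences and cubes}
\label{sec:cubes}

For $d \in K^\times$ we write $L = K[X]/(X^3-d)$, and $\delta$ for the
image of $X$ in $L$. For $t \in K$ the element $t - \delta$ has norm
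$t^3-d$, and so is a unit precisely when $E(t,d)$ is non-singular. Our
starting point is the following criterion.

\begin{Proposition}[Fisher]
\label{prop:crit}
Let $t,t' \in K$ and $d \in K^\times$, with $t^3 \ne d$.
\begin{enumerate}
\item If $t' - \delta = (t - \delta) \xi^3$ for some $\xi \in L^\times$,
  then $E(t,d)$ and $E(t',d)$ are directly $9$-congruent.
\item If $(t - \delta)(t' - \delta^{-1}) = 3 \xi^3$ for some
  $\xi \in L^\times$, then $E(t,d)$ and $E(t',1/d)$ are reverse
  $9$-congruent.
\end{enumerate}
\end{Proposition}
\begin{proof}
  Let $E = E(t,d)$. By \cite[Theorem 4.3]{F9}, where $d$ is called
  $\Delta$, these two equations in $(t',\xi)$ are affine equations for
  $X_E(9)$ and $X_E^-(9)$, and the forgetful maps to $X_E^\pm(3)$ are
  given by $t'$. By \cite[Lemma 4.2]{F9} the corresponding elliptic
  curve is $E(t',d^{\pm 1})$.
\end{proof}

We therefore need three elements of the form $t - \delta$ with the same
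class in $L^\times/(L^\times)^3$. In this section we arrange this up to
factors in $K^\times$. The next lemma is a form of the classical group
law on a nodal cubic: the points $(x - \delta)^3$ trace out such a
cubic in the plane $\PP(L)$, and three of them are collinear when the
product of their parameters is $d$.

\begin{Lemma}
\label{lem:nodal}
Let $x,y,z \in K^\times$ and $d = xyz$. Put
\[ \Lambda_0 = (xy + yz + zx) + (x+y+z) \delta + 3 \delta^2. \]
Then $\Lambda_0 (x - \delta)^3 = x (p - q \delta)$ where
\begin{align*}
p &= x \big( y (z-x)^2 + z (y-x)^2 \big) - y z (y-x)(z-x), \\
q &= y (z-x)^2 + z (y-x)^2 - x (y-x)(z-x).
\end{align*}
\end{Lemma}
\begin{proof}
  We have $(x - \delta)^3 = x (x^2 - yz - 3 x \delta + 3 \delta^2)$.
  On multiplying the bracket by $\Lambda_0$, the coefficient of
  $\delta^2$ is
  \[ 3(xy+yz+zx) - 3x(x+y+z) + 3(x^2 - yz) = 0. \]
  The coefficients of $1$ and $\delta$ are
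  \begin{align*}
  x^3 (y+z) - 5 x^2 y z + 2 x y z (y+z) - y^2 z^2 &= p, \\
  x^3 - 2 x^2 (y+z) + 5 x y z - y z (y+z) &= -q. \qedhere
  \end{align*}
\end{proof}

We call $(r,s) \in K^2$ {\em admissible} if $r^3 - r$, $s^3 - s$,
$r - s$ and the three $g_e(r,s)$ are all non-zero. We then define $d$
and $t_e$ by~\eqref{eqn:td}, and put
\[ x_e = \frac{s+e}{r+e}, \qquad c_e = \frac{(s+e) \, g_e(r,s)}{(r+e)^2}. \]

\begin{Lemma}
\label{lem:three}
If $(r,s)$ is admissible then there exists $\Lambda \in L$ such that
\[ \Lambda (x_e - \delta)^3 = c_e (t_e - \delta)
   \qquad \text{for } e = -1,0,1. \]
\end{Lemma}
\begin{proof}
  Write $\{e,k,l\} = \{-1,0,1\}$. Since $x_{-1} x_0 x_1 = d$ we may
  apply Lemma~\ref{lem:nodal} with $(x,y,z) = (x_e,x_k,x_l)$. The
  element $\Lambda_0$ is symmetric in $x,y,z$, and so does not depend
  on $e$. With $\eta = (s-r)/(r^3-r)$ we have
  \[ y - x = \eta (e-k)(r+l), \qquad z - x = \eta (e-l)(r+k). \]
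  Hence $y(z-x)^2 + z(y-x)^2 = \eta^2 B$ where
  \[ B = (e-l)^2 (r+k)(s+k) + (e-k)^2 (r+l)(s+l), \]
  and therefore
  \begin{align*}
  (r+e) q/\eta^2 &= (r+e) B - (e-k)(e-l)(s+e)(r+k)(r+l), \\
  (r+e) p/\eta^2 &= (s+e) B - (e-k)(e-l)(r+e)(s+k)(s+l).
  \end{align*}
  The first right hand side is
  \begin{align*}
  & r (2rs+2) + s (r^2-1) && \text{if } e = 0, \\
  & (r+e)\big(4rs + (r-e)(s-e)\big) - 2 r (r-e)(s+e) && \text{if } e = \pm 1,
  \end{align*}
  which in each case expands to $g_e(r,s)$. Since $B$ is symmetric in
  $r$ and $s$, the second right hand side is $g_e(s,r)$. We take
  $\Lambda = \Lambda_0/\eta^2$.
\end{proof}

It remains to make the ratios of the $c_e$ into cubes in $L$. In
general this means extracting two cube roots. We will see that along
$C$ one of these is already a rational function, and the other defines
an unramified cover, which therefore still has genus one.

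\section{The curve $C$}
\label{sec:C}

\begin{Lemma}
\label{lem:iso}
The curve $C$ is smooth of genus one, and $(C,O) \cong A$ over $\Q$.
\end{Lemma}
\begin{proof}
  We have $F = (3r^2+5) s^2 + 8 r s + 3(1-r^2)$. Putting
  $w = (3r^2+5)s + 4r$ turns the equation $F=0$ into
  \[ w^2 = 9 r^4 + 22 r^2 - 15 = (r^2+3)(9r^2-5). \]
  So $C$ is geometrically irreducible, of geometric genus one. It has
  bidegree $(2,2)$, hence arithmetic genus one, and is therefore smooth.
  The function $x = (3w + 9r^2 + 11)/2$ satisfies
  $x^2 - (9r^2+11)x + 64 = 0$. Together with $y = 3rx$ it defines a
  birational map $C \to A$. This takes $O$ to the point at infinity,
  since $w/r^2$ has value $3$ at $O$.
\end{proof}

\begin{Lemma}
\label{lem:cube}
Let $h = 3rd = 3(s^3-s)/(r^2-1)$. Then $h \circ [3]$ is a cube in the
function field $\Q(C)$.
\end{Lemma}
\begin{proof}
  Let $D_r = (\infty,1) + (\infty,-1)$ and $D_s$ be the divisors of
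  poles of $r$ and $s$, and let
  $D = (1,0) + (-1,0) + (1,-1) + (-1,1)$. From
  \[ F(r,0) = 3(1-r^2), \quad F(r,\pm 1) = 8(1 \pm r), \quad
     F(\pm 1,s) = 8 s (s \pm 1) \]
  we read off that
  \[ \divv(s^3-s) = D + D_r - 3 D_s, \qquad \divv(r^2-1) = D - 2 D_r. \]
  Thus $\divv(h) = 3(D_r - D_s)$. Since $D_r - D_s$ has degree zero,
  its pull back by $[3]$ is linearly equivalent to $3(D_r - D_s)$, and
  so is principal. It follows that $h \circ [3] = c f^3$ for some
  $c \in \Q^\times$ and $f \in \Q(C)$.

  On $C$ we have $3r(s^2-1) = -8s - (5s^2+3)/r$. Therefore
  \[ r^3 h = 3r(s^2-1) \cdot \frac{s r^2}{r^2-1} \]
  takes the value $-8$ at $O$. Evaluating
  $(r^3h) \circ [3] = c \, \big((r \circ [3]) f\big)^3$ at $O$ now shows
  that $c$ is a cube in $\Q$.
\end{proof}

We regard $Z_e = t_e^3/d$ as a rational function on $C$, and define
$j_e$ from $Z_e$ by~\eqref{eqn:j}.

\begin{Lemma}
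\label{lem:poles}
All but finitely many points of $C$ are admissible, and each $Z_e$ is
non-constant. There are points $Q_1, Q_{-1} \in C(\Qbar)$ such that, for
$e = \pm 1$, the function $j_e$ has a pole at $Q_e$ whereas $j_0$ and
$j_{-e}$ are regular there.
\end{Lemma}
\begin{proof}
  If $s = (1-r)/(1+3r)$ then
  \[ (1+3r)^2 F(r,s) = 8 (1-r)(3r^3 + 9r^2 + 3r + 1). \]
  The cubic factor has the simple root $5$ modulo $11$, which lifts to a
  root in $\Z_{11}$. This gives an algebraic point $Q_1$ on $C$ with
  $(r,s) \equiv (5,8) \pmod{11}$. At this point we find modulo $11$ that
  $d \equiv 2$ and
  \[ \begin{array}{r|cccc}
  e & g_e(r,s) & g_e(s,r) & t_e & t_e^3 \\ \hline
  -1 & 7 & 9 & 6 & 7 \\
  0 & 8 & 3 & 10 & 10 \\
  1 & 9 & 8 & 7 & 2
  \end{array} \]
  In particular $Q_1$ is admissible, and hence so are all but finitely
  many points of $C$. The table also shows that $Z_0(Q_1)$ and
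  $Z_{-1}(Q_1)$ are finite and different from~$1$.

  At $Q_1$ we have $x_1 = 2/(1+3r)$ and $x_0 x_{-1} = 4/(1+3r)^2$, so
  that $x_1^3 = d$. Taking norms in Lemma~\ref{lem:three} gives
  $t_1^3 = d$, that is, $Z_1(Q_1) = 1$.

  The involution $(r,s) \mapsto (-r,-s)$ of $C$ swaps $Z_1$ with
  $Z_{-1}$ and fixes $Z_0$, because $g_e(-r,-s) = -g_{-e}(r,s)$. Let
  $Q_{-1}$ be the image of $Q_1$. Comparing values at $Q_1$ and
  $Q_{-1}$ shows that $Z_1$ and $Z_{-1}$ are non-constant. At $O$ the
  function $t_0$ has a simple zero, and $d = h/(3r)$ has a zero of
  order $4$. So $Z_0$ has a pole at $O$, and is also non-constant. The
  last assertion now follows from~\eqref{eqn:j}.
\end{proof}

\section{Completion of proofs}

To rule out isogenies after specialising we use a standard consequence
of Siegel's theorem on integral points.

\begin{Lemma}
\label{lem:siegel}
Let $X$ be a smooth projective geometrically irreducible curve over a
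number field $K$, and let $j,j' \in K(X)$ be non-constant. Let
$\Sigma \subset X(\Kbar)$ be the set of poles of $j$ at which $j'$ is
regular. Suppose that $\Sigma$ is non-empty, and that $|\Sigma| \ge 3$
if $X$ has genus $0$. Then for all but finitely many $P \in X(K)$,
elliptic curves with $j$-invariants $j(P)$ and $j'(P)$ are not isogenous
over $\Kbar$.
\end{Lemma}
\begin{proof}
  We may enlarge $K$ so that $\Sigma \subset X(K)$. By Riemann--Roch
  there exists $f \in K(X)$ whose set of poles is $\Sigma$. Put
  $u = \prod_{Q \in \Sigma} (j' - j'(Q))^{-1}$. Every pole of $f$ is a
  pole of both $j$ and $u$, so $f$ is integral over both $K[j]$ and
  $K[u]$. We choose a finite set of primes $S$ such that the ring
  $\OO_S$ of $S$-integers contains $j'(Q)$ for all $Q \in \Sigma$, and
  such that $f$ is integral over both $\OO_S[j]$ and $\OO_S[u]$.

  Siegel's theorem \cite[Chapter 7]{Serre} says that a non-constant
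  function, with at least three distinct poles if the genus is $0$,
  takes values in $\OO_S$ at only finitely many points of $X(K)$. So for
  all but finitely many $P \in X(K)$ our functions are regular at $P$,
  and $f(P)$ is non-integral at some prime $\pp \notin S$. Then $j(P)$
  and $u(P)$ are non-integral at $\pp$. The latter implies that some
  $j'(P) - j'(Q)$ has positive valuation, and so $j'(P)$ is integral
  at $\pp$. Thus exactly one of the two elliptic curves has potentially
  good reduction at $\pp$, and they cannot be isogenous
  \cite[VII.5.5 and VII.7.2]{Sil}.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:family}}
  The opening statement is Lemma~\ref{lem:iso}, and (ii) follows from
  Lemma~\ref{lem:poles}.

  For (i), let $(r,s) \in 3C(K)$. By Lemma~\ref{lem:poles} we may
  assume, discarding finitely many points, that $(r,s)$ is admissible and
  that $t_e^3 \ne d$ for each $e$. The right hand side in
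  Lemma~\ref{lem:three} is then a unit in $L$, and hence so are
  $\Lambda$ and the $x_e - \delta$. We now use the polynomial identities
  \begin{align*}
  4 s \, g_0(r,s) &= F(r,s) + 3 (r^2-1)(3s^2+1), \\
  (s+e) \, g_e(r,s) &= F(r,s) + 2 e (r-e)(3s^2+1) \qquad (e = \pm 1).
  \end{align*}
  Put $\gamma = 2(r^2-1)(3s^2+1)$. Since $F(r,s)=0$, the identities give
  \[ c_0 = \frac{3\gamma}{8r^2} = \frac{\gamma h}{(2 r \delta)^3}
     \qquad \text{and} \qquad
     c_e = \gamma \left( \frac{e}{r+e} \right)^3 \quad (e = \pm 1). \]
  In particular $\gamma \neq 0$. By Lemma~\ref{lem:cube} the value of $h$
  at our point is a cube in $K^\times$. So all three $c_e$ belong to
  $\gamma (L^\times)^3$, and by Lemma~\ref{lem:three} all three
  $t_e - \delta$ belong to $\gamma^{-1} \Lambda (L^\times)^3$. Part (i)
  follows by Proposition~\ref{prop:crit}(i).

  For (iii) we apply Lemma~\ref{lem:siegel} with $X = C$, taking
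  $(j,j')$ to be $(j_1,j_0)$, $(j_1,j_{-1})$ and $(j_{-1},j_0)$ in turn.
  In each case $\Sigma$ is non-empty by Lemma~\ref{lem:poles}.
\end{ProofOf}

\begin{ProofOf}{Corollary~\ref{cor:fields}}
  Let $A_D$ be the quadratic twist $y^2 = x^3 - 11 D x^2 + 64 D^2 x$. If
  $A_D(\Q)$ is infinite then so is $A(\Q(\sqrt{D}))$.

  (i) The points $(6,108) \in A_6(\Q)$ and $(25,300) \in A_{-5}(\Q)$ have
  doubles with $x$-coordinates $441/4$ and $169/64$. By the
  Lutz--Nagell theorem they have infinite order.

  (ii) Kriz and Li \cite{KL} proved that if an elliptic curve over $\Q$
  has a rational $3$-isogeny, then a positive proportion of its twists by
  fundamental discriminants have analytic rank $1$. These twists have
  rank $1$ by the theorem of Gross--Zagier and Kolyvagin. This applies
  to $A$, on which $(4,12)$ is a point of order $3$.

  (iii) By Riemann--Roch there exists $f \in \Q(A)$ of degree $m$. Let
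  $M$ be any number field. By Hilbert's irreducibility theorem there are
  infinitely many $c \in \Q$ for which the fibre $f^{-1}(c)$ consists of
  $m$ points that are conjugate over $M$. Each of these points generates
  a field of degree $m$ that is not contained in $M$. By Northcott's
  theorem only finitely many of them are torsion. Since $M$ was
  arbitrary, we obtain infinitely many fields.
\end{ProofOf}

\begin{Remark}
  Goldfeld's conjecture for $A$ implies that the proportion in
  Corollary~\ref{cor:fields}(ii) is at least $1/2$. A proof of that
  conjecture is announced in the preprint \cite{OAI}. We do not rely on it.
\end{Remark}

\begin{ProofOf}{Theorem~\ref{thm:pairs}}
  In each part we write $Z$ and $Z'$ for the quantities in~\eqref{eqn:j}
  attached to the first and second curves.

  (i) Since $\delta^3 = d = 2a^3+1$ we have
  \[ (a - \delta)(a + \delta)^3 = a^4 - 2ad + (2a^3 - d)\delta
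     = (-3a^4 - 2a) - \delta. \]
  (This is a form of the classical tangent construction on a cubic
  curve.) At the three roots of $3a^3 = -1$ we have $d = 1/3$, $Z = -1$
  and $Z' = 1$.

  (ii) The definition of $d$ says that $81 a^3 d + 1 = 3a^3 + 3d$.
  Therefore
  \[ (-9ad - \delta)(-9a^2 - \delta^{-1})
     = 81 a^3 d + 1 + 9 a^2 \delta + 9 a \delta^2 = 3 (a + \delta)^3. \]
  At the three roots of $9a^3 = -1$ we have $d = 1/9$, $Z = 1$ and
  $Z' = -1$.

  In both parts $Z$ and $Z'$ vanish at $a=0$, and so are non-constant.
  For all but finitely many $a$ the curves are therefore non-singular,
  $a + \delta$ is a unit, and Proposition~\ref{prop:crit} gives the
  required congruence. In each part we have also found three values of
  $a$ at which one $j$-invariant has a pole and the other does not. So
  Lemma~\ref{lem:siegel} applies with $X = \PP^1$.
\end{ProofOf}

\section{An example}

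The proof of Theorem~\ref{thm:family}(i) used that $(r,s) \in 3C(K)$ only
to ensure that $h = 3rd$ is a cube. At any given point this may be
checked directly.

\begin{Example}
  Let $K = \Q(\sqrt{5})$ and $(r,s) = (\sqrt{5}/3,-1/\sqrt{5}) \in C(K)$.
  (We have chosen a torsion point to keep the coefficients small.) Then
  \[ d = -27/25, \quad h = (-3/\sqrt{5})^3, \quad t_0 = -1, \quad
     t_{\pm 1} = 1 \pm 2/\sqrt{5}. \]
  Using that $E(t,d) \cong E(-5t,-125d)$, we obtain the directly
  $9$-congruent curves
  \begin{align*}
  E_0 &: \quad y^2 + 15 xy - 10 y = x^3, \\
  E_{\pm 1} &: \quad y^2 - 3(5 \pm 2\sqrt{5}) xy - 10 \pi_\pm^3 y = x^3,
  \end{align*}
  where $\pi_\pm = (7 \pm \sqrt{5})/2$ generate the two primes above $11$.
  At $\pi_\pm$ the curve $E_{\pm 1}$ has multiplicative reduction, and
  the other two curves have good reduction. So the triple is non-trivial.
  As a partial check, the reductions of $E_0$, $E_1$ and $E_{-1}$ modulo
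  a prime above $19$ have $15$, $24$ and $24$ points, and these numbers
  agree modulo $9$.
\end{Example}

\begin{thebibliography}{MM}
\frenchspacing

\bibitem{Cr} J.E. Cremona, {\em Algorithms for modular elliptic curves},
  second edition, Cambridge University Press, Cambridge, 1997.

\bibitem{F9} T.A. Fisher, On families of $9$-congruent elliptic curves,
  {\em Acta Arith.} 171 (2015), no. 4, 371--387; arXiv:1504.07891.

\bibitem{Fmoduli} T.A. Fisher, Explicit moduli spaces for congruences of
  elliptic curves, {\em Math. Z.} 295 (2020), no. 3--4, 1337--1354.

\bibitem{F13} T.A. Fisher, {\em On families of $13$-congruent elliptic
  curves}, preprint, 2019, arXiv:1912.10777.

\bibitem{FrTwist} S. Frengley, Congruences of elliptic curves arising from
  nonsurjective mod $N$ Galois representations, {\em Math. Comp.} 92
  (2023), no. 339, 409--450.

\bibitem{Fr12} S. Frengley, On $12$-congruences of elliptic curves,
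  {\em Int. J. Number Theory} 20 (2024), no. 2, 565--601.

\bibitem{HK} E. Halberstadt and A. Kraus, Sur la courbe modulaire
  $X_E(7)$, {\em Experiment. Math.} 12 (2003), no. 1, 27--40.

\bibitem{KS} E. Kani and W. Schanz, Modular diagonal quotient surfaces,
  {\em Math. Z.} 227 (1998), no. 2, 337--366.

\bibitem{KL} D. Kriz and C. Li, Goldfeld's conjecture and congruences
  between Heegner points, {\em Forum Math. Sigma} 7 (2019), e15. See also
  arXiv:1609.06687.

\bibitem{OAI} OpenAI, {\em Goldfeld's analytic density conjecture and the
  $2$-converse for elliptic curves}, preprint, 2026,
  \url{https://github.com/openai/math}.

\bibitem{Serre} J.-P. Serre, {\em Lectures on the Mordell--Weil theorem},
  third edition, Vieweg, Braunschweig, 1997.

\bibitem{Sil} J.H. Silverman, {\em The arithmetic of elliptic curves},
  second edition, Graduate Texts in Mathematics 106, Springer, 2009.

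\end{thebibliography}
\end{document}
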